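\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Proof}{\noindent{\sc Proof} \hspace{0.2in}}
\newcommand{\QED}{\hspace{0.1in}$\square$\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

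\begin{document}

\title{When is there a $\gamma$-set which is not strongly meager?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E50, 54D20}

\begin{abstract}
We obtain a $\gamma$-set which is not strongly meager from $\p=\cof(\M)$,
and show that this hypothesis is optimal within Cicho\'n's diagram. A
hereditary example exists under CH. Martin's Axiom does not suffice for it,
since under OCA all hereditary $\gamma$-sets and all Borel-cover
$\gamma$-sets have size at most $\aleph_1$. This answers a question of Miller.
\end{abstract}
\maketitle

\section{Introduction}
We work in $2^\omega$ with coordinatewise addition modulo $2$, and identify
this space with $P(\omega)$ when convenient. The ideals of meager and of null
sets are $\M$ and $\N$, and $\rationals$ is the set of eventually zero
sequences. For $s\in2^{<\omega}$, $[s]$ is the cylinder determined by $s$.
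``Almost all'' means all but finitely many. For cardinal invariants and
forcing we follow \cite{BJ}.

Put $k_n=n(n+1)/2$, and call $I_n=[k_n,k_{n+1})$ the $n$-th block. Let
$\supp(x)=\{n: x\rest I_n\neq\0\}$. The set
$$G=\{x\in2^\omega:\exists^\infty n\ x\rest I_n=\0\}$$
is null, and $y\in x+G$ exactly when $x$ and $y$ agree on infinitely many
blocks.

\begin{definition}
Let $X\subseteq2^\omega$.
\begin{enumerate}
\item An $\omega$-cover of $X$ is a family $\J$ of subsets of $2^\omega$
such that each finite subset of $X$ lies in a member of $\J$.
\item $X$ is a $\gamma$-set if from each open $\omega$-cover of $X$ one can
choose a sequence $\langle U_n:n\in\omega\rangle$ such that each point of $X$
is in almost all $U_n$. If this holds for all countable Borel
$\omega$-covers, then $X$ is a Borel-cover $\gamma$-set. If all subsets of
$X$ are $\gamma$-sets, then $X$ is a hereditary $\gamma$-set.
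\item $X$ is strongly meager if $X+H\neq2^\omega$ for all $H\in\N$, and
null-additive if $X+H\in\N$ for all $H\in\N$.
\end{enumerate}
\end{definition}

It is enough to check (2) for covers by clopen sets, so Borel-cover
$\gamma$-sets are $\gamma$-sets. By Gerlits and Nagy \cite{GN}, if $X$ is a
$\gamma$-set and $\J_n$ are open $\omega$-covers of $X$, then there are
$U_n\in\J_n$ such that each point of $X$ is in almost all $U_n$. We use this
without further mention.

Galvin and Miller \cite{GM} asked whether $\gamma$-sets are null-additive.
Bartoszy\'nski and Rec\l aw \cite{BR} constructed a $\gamma$-set which is not
even strongly meager from $\p=\mathfrak c$, and a hereditary one from
$\diamondsuit$. Ciesielski, Mill\'an and Pawlikowski \cite{CMP} derived the
first conclusion from the axiom
$\mathrm{CPA}^{\mathrm{game}}_{\mathrm{cube}}$, which implies
$\cof(\N)=\aleph_1$ (see \cite{CP}). Orenshtein and Tsaban \cite{OT} showed
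that $\p=\mathfrak b$ gives a $\gamma$-set of size $\p$. Building on this,
Szewczak and Weiss \cite{SW} obtained from $\p=\mathfrak b=\non(\N)$ a
$\gamma$-set with the weaker property of not being null-additive.

We show in Theorem \ref{thm1} that $\p=\cof(\M)$ gives a $\gamma$-set which
is not strongly meager. This hypothesis follows both from $\p=\mathfrak c$ and
from $\mathrm{CPA}^{\mathrm{game}}_{\mathrm{cube}}$. On the other hand, it is
consistent that $\non(\M)=\aleph_1$ and all $\gamma$-sets are null-additive
(Theorem \ref{thm2}). It follows that $\cof(\M)$ and $\cof(\N)$ are the only
cardinals $\mathfrak x$ in Cicho\'n's diagram for which $\p=\mathfrak x$
suffices. This is the sense in which the hypothesis is optimal. It is not a
necessary condition: in the Cohen model there are uncountable $\gamma$-sets,
and no uncountable set is strongly meager \cite{Ca}.

For the hereditary example we replace $\diamondsuit$ by CH and allow Borel
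covers (Theorem \ref{thm3}). Here Martin's Axiom is not enough, because of a
bound on cardinality which follows from the Open Coloring Axiom (Theorem
\ref{thm4}). The same bound gives a negative answer to Miller's question
whether Martin's Axiom implies that there is a Borel-cover $\gamma$-set of
size $\mathfrak c$ (\cite[Question 5]{Mi}, repeated in \cite[\S4]{Ts}).

\section{Main results}

For a partition $\Pi$ of $\omega$ into finite intervals and $r\in2^\omega$ let
$$M(\Pi,r)=\{x:\forall^\infty J\in\Pi\ \exists n\in J\ \
x\rest I_n\neq r\rest I_n\}.$$
These sets are meager, and every meager set is contained in one of them
\cite[Theorem 2.2.4]{BJ}.

\begin{theorem}\label{thm1}
If $\p=\cof(\M)$, then there is a $\gamma$-set $X$ with $X+G=2^\omega$. In
particular, $X$ is not strongly meager.
\end{theorem}
\Proof
Let $\kappa=\p$. Since $\p\leq\add(\M)\leq\mathfrak d\leq\cof(\M)$, all these
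cardinals equal $\kappa$, which is regular. Hence there are $\Pi_\xi,r_\xi$
for $\xi<\kappa$ such that each meager set is contained in
$M(\Pi_\xi,r_\xi)$ for all sufficiently large $\xi$.

As in \cite{BR}, the points of $X$ will vanish on prescribed sets of blocks.
The difference is that these sets are chosen independently of one another,
instead of forming a tower.

\begin{lemma}\label{gaps}
There are sets $c_\beta\subseteq\omega$, $\beta<\kappa$, such that, with
$c_F=\bigcup_{\beta\in F}c_\beta$,
\begin{enumerate}
\item if $A\subseteq P(\omega)$ is meager, then $c_\beta\notin A$ for all
sufficiently large $\beta$,
\item if $\xi<\kappa$ and $F\subseteq[\xi,\kappa)$ is finite, then infinitely
many $J\in\Pi_\xi$ are disjoint from $c_F$.
\end{enumerate}
\end{lemma}
\Proof
We use recursion on $\beta$. Let $\xi\leq\beta$ and let
$F\subseteq[\xi,\beta)$ be finite. Infinitely many $J\in\Pi_\xi$ are disjoint
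from $c_F$, and the sets $c$ which are disjoint from only finitely many of
these $J$ form a meager family. There are fewer than $\kappa$ pairs
$(\xi,F)$. Choose $c_\beta$ outside all these families and outside
$M(\Pi_\beta,r_\beta)$.\QED

The next lemma is a form of the theorem on generalized towers of Szewczak and
W\l udecka \cite{SWl}, which extends \cite{OT}. We give a short proof by
pressing down.

\begin{lemma}\label{gamma}
Suppose that $\supp(x_\alpha)\cap c_\beta$ is finite whenever
$\beta\leq\alpha<\kappa$. Then $X=\rationals\cup\{x_\alpha:\alpha<\kappa\}$
is a $\gamma$-set.
\end{lemma}
\Proof
Let $\J$ be an $\omega$-cover of $X$ by clopen sets. Put
$$X_\beta=\rationals\cup\{x_\alpha:\alpha<\beta\},\qquad
K(\beta,l)=\{x:\supp(x)\cap c_\beta\subseteq l\}.$$
We claim that there is $\beta$ such that, for all finite $E\subseteq X_\beta$
and all $l\in\omega$, some member of $\J$ contains $E\cup K(\beta,l)$.

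Otherwise choose a counterexample $(E_\beta,l_\beta)$ for every $\beta$. For
limit $\beta$ there is $\eta<\beta$ with $E_\beta\subseteq X_\eta$. By Fodor's
lemma and the regularity of $\kappa$, a single pair $(E,l)$ is chosen for
unboundedly many $\beta$. For $m\geq l$ take $U_m\in\J$ containing the finite
set $E\cup\{x:\supp(x)\subseteq m\}$. As $U_m$ is open, there is $f(m)>m$ such
that $x\in U_m$ whenever $\supp(x)\cap[m,f(m))=\emptyset$. The sets which
contain no interval $[m,f(m))$ with $m\geq l$ form a nowhere dense family. So
by \ref{gaps}(1) there are $\beta$ and $m\geq l$ with
$(E_\beta,l_\beta)=(E,l)$ and $[m,f(m))\subseteq c_\beta$. Then
$E\cup K(\beta,l)\subseteq U_m$, a contradiction.

Fix $\beta$ as in the claim. For finite $E\subseteq X_\beta$ and
$l\in\omega$, the sets
$$\{(U,m)\in\J\times\omega: m\geq l,\ E\cup K(\beta,m)\subseteq U\}$$
form a directed family of fewer than $\p$ infinite subsets of a countable set.
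Let $\{(U_j,m_j):j\in\omega\}$ be a pseudo-intersection. Each point of
$X_\beta$ is in almost all $U_j$. Also $m_j\to\infty$, and
$K(\beta,m_j)\subseteq U_j$ for almost all $j$. Therefore each $x_\alpha$ with
$\alpha\geq\beta$ is in almost all $U_j$ as well.\QED

A \emph{piece} is a function $\sigma:\bigcup_{n\in a}I_n\to2$, where
$a=a(\sigma)$ is finite. It \emph{touches} $y\in2^\omega$ if
$\sigma\rest I_n=y\rest I_n$ for some $n\in a(\sigma)$. A set $S$ of pieces is
\emph{positive} if for all finite $F\subseteq\kappa$ and all $l\in\omega$ the
set
$$S(F,l)=\{\sigma\in S: a(\sigma)\neq\emptyset,\
a(\sigma)\cap(c_F\cup l)=\emptyset\}$$
is nonempty, and hence infinite. The following lemma is what allows us to deal
with all reals in $\kappa$ steps.

\begin{lemma}\label{pieces}
There are positive sets $S_\alpha$, $\alpha<\kappa$, such that for each
$y\in2^\omega$ there is $\alpha$ for which all members of $S_\alpha$ touch
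$y$.
\end{lemma}
\Proof
By \ref{gaps}(2), every $c_F$ is coinfinite. So for $\eta<\kappa=\p$ there is
an infinite set $b_\eta$ almost disjoint from all $c_\beta$ with $\beta<\eta$.
For each $\delta<\kappa$ of cofinality $\omega$ fix an increasing sequence
$\langle\eta^\delta_i:i\in\omega\rangle$ cofinal in $\delta$. Let
$D\subseteq\omega^\omega$ have size $\kappa$ and be cofinal under pointwise
domination.

Given such a $\delta$ and $g,h\in D$, write $\eta_i=\eta^\delta_i$ and
$\xi_i=\eta^\delta_{g(i)}$, and let $S_{\delta,g,h}$ consist of the pieces
$$r_{\xi_i}\rest\bigcup\{I_n:n\in J\cap b_{\eta_i}\},\qquad
\text{where } i\in\omega,\ J\in\Pi_{\xi_i},\ \min J\geq h(i).$$
There are at most $\kappa$ such sets. It suffices to find, for a given $y$,
one which is positive and all of whose members touch $y$.

For $\eta<\kappa$ the set
$A_\eta=\{x:\forall^\infty n\in b_\eta\ x\rest I_n\neq y\rest I_n\}$ is
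meager. Take $e(\eta)<\kappa$ with $A_\eta\subseteq M(\Pi_\xi,r_\xi)$ for all
$\xi\geq e(\eta)$. For these $\xi$,
\begin{equation}\label{touch}
\text{almost every $J\in\Pi_\xi$ contains some $n\in b_\eta$ with }
r_\xi\rest I_n=y\rest I_n.
\end{equation}
Indeed, suppose that infinitely many $J$ fail. Let $x$ copy $r_\xi$ on the
blocks indexed by these $J$, and differ from $y$ on every other block. Then
$x\in A_\eta\setminus M(\Pi_\xi,r_\xi)$, which is impossible.

Take $\delta<\kappa$ of cofinality $\omega$ and closed under $e$. Choose
$g\in D$ so that $\xi_i\geq e(\eta_i)$ for all $i$. Then choose $h\in D$ so
that, for each $i$, all exceptions to \eqref{touch} for the pair
$\eta_i,\xi_i$ begin below $h(i)$. Every member of $S=S_{\delta,g,h}$ touches
$y$, and in particular is nonempty.

To see that $S$ is positive, let $F$ and $l$ be given. Pick $i$ with
$F\cap\delta\subseteq\eta_i$. Then $b_{\eta_i}\cap c_{F\cap\delta}$ is finite.
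Since $F\setminus\delta\subseteq[\xi_i,\kappa)$, infinitely many
$J\in\Pi_{\xi_i}$ are disjoint from $c_{F\setminus\delta}$. Any of them which
lies far enough to the right gives a member of $S(F,l)$.\QED

For $\alpha<\kappa$ take a pseudo-intersection of the sets $S_\alpha(F,l)$,
where $F\subseteq\alpha+1$ is finite and $l\in\omega$. Thin it out to
$\{\sigma_j:j\in\omega\}\subseteq S_\alpha$ with the sets $a(\sigma_j)$
pairwise disjoint. Let $x_\alpha$ extend all $\sigma_j$ and vanish elsewhere.
If $\beta\leq\alpha$, then almost all $a(\sigma_j)$ miss $c_\beta$. By
\ref{gamma}, $X=\rationals\cup\{x_\alpha:\alpha<\kappa\}$ is a $\gamma$-set.
If all members of $S_\alpha$ touch $y$, then $y\in x_\alpha+G$. So
$X+G=2^\omega$ by \ref{pieces}.\QED

Next we show that $\cof(\M)$ cannot be lowered to $\non(\M)$. The iteration
argument uses the notion of goodness of Judah and Shelah \cite{JS}. A bound on
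the size of $\gamma$-sets like the one below was proved for the Cohen model in
\cite{MTZ}.

\begin{theorem}\label{thm2}
It is consistent with ZFC that $\non(\M)=\aleph_1$ and every $\gamma$-set is
null-additive and has size at most $\aleph_1$.
\end{theorem}
\Proof
For $X\subseteq2^\omega$ and increasing $f\in\omega^\omega$ let $\bL(X,f)$ be
the following localization forcing. A condition is a pair $(s,F)$, where $s$
is a finite sequence with $s(i)\subseteq2^{f(i)}$ and $|s(i)|\leq i$, and
$F\subseteq X$ has size at most the length $|s|$ of $s$. We put
$(t,H)\leq(s,F)$ if $t\supseteq s$, $H\supseteq F$, and $x\rest f(i)\in t(i)$
for all $x\in F$ and $|s|\leq i<|t|$.

Any condition can be lengthened without changing $F$. So the conditions with
$2|F|\leq|s|$ are dense, and two of these with the same $s$ are compatible.
Thus $\bL(X,f)$ is ccc. It adds a sequence $S$ such that
\begin{equation}\label{slalom}
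\forall i\ \bigl(S(i)\subseteq2^{f(i)},\ |S(i)|\leq i\bigr)
\quad\text{and}\quad
\forall x\in X\ \forall^\infty i\ \ x\rest f(i)\in S(i).
\end{equation}

Say that a condition $q$ \emph{allows} a finite set $a$ of sentences of the
forcing language if each $\varphi\in a$ is forced by some extension of $q$.

\begin{lemma}\label{select}
Let $X$ be a $\gamma$-set. For $j\in\omega$ let $\mathcal A_j$ be a family of
finite sets of sentences such that any finitely many conditions of $\bL(X,f)$
allow a common member of $\mathcal A_j$. Then there are $a_j\in\mathcal A_j$
such that each condition allows $a_j$ for almost all $j$.
\end{lemma}
\Proof
Fix $j$ and a finite $E\subseteq X$. There are finitely many conditions
$(s,F)$ with $|s|\leq j$ and $F\subseteq E$. Let $a(j,E)\in\mathcal A_j$ be
allowed by all of them. For each of them and each $\varphi\in a(j,E)$ choose
an extension $(t,H)$ which forces $\varphi$ and satisfies $|t|\geq|H|+j$. Let
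$l$ exceed $f(|t|)$ for all the chosen $t$, and put
$U(j,E)=\bigcup_{x\in E}[x\rest l]$.

Every condition $(s,F')$ with $|s|\leq j$ and $F'\subseteq U(j,E)$ allows
$a(j,E)$. For take $F\subseteq E$ with $|F|\leq|F'|$ and with the same
restrictions to $l$ as $F'$. If $(t,H)$ was chosen for $(s,F)$ and $\varphi$,
then $(t,H\cup F')$ is a condition extending both $(t,H)$ and $(s,F')$.

For each $j$ the sets $U(j,E)$ form an $\omega$-cover of $X$. Choose $E_j$ so
that each point of $X$ is in almost all $U(j,E_j)$, and let
$a_j=a(j,E_j)$.\QED

Call a forcing \emph{good} if for every name $\dot A$ for a meager set there
is a meager set $B$ in the ground model $V$ such that
$\Vdash\dot A\cap V\subseteq B$. It suffices to check this for names of closed
nowhere dense sets. A \emph{possible value} of a name below $q$ is a value
forced by some extension of $q$. If $q$ forces $\dot x\in2^\omega\setminus V$,
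then the number of possible values of $\dot x\rest l$ below $q$ tends to
infinity with $l$. Otherwise these values would form a tree in $V$ with only
finitely many branches.

\begin{lemma}\label{onestep}
Let $X$ be a $\gamma$-set.
\begin{enumerate}
\item $\bL(X,f)$ is good.
\item For every $\bL(X,f)$-name $\dot x$ for a real there is
$g\in\omega^\omega$ such that, below any condition forcing $\dot x\notin V$,
the name $\dot x\rest g(j)$ has more than $j$ possible values for almost all
$j$.
\end{enumerate}
\end{lemma}
\Proof
(1) Let $\dot A$ name a closed nowhere dense set. For $r\in2^{[j,m)}$ let
$\varphi_r$ say that no element of $\dot A$ extends $r$, and let
$\mathcal A_j$ consist of the singletons $\{\varphi_r\}$ with
$r\in\bigcup_{m>j}2^{[j,m)}$. Given $q$ and $r$, some extension of $q$ forces
$\varphi_{r'}$ for some $r'\supseteq r$. Moreover $\varphi_r$ implies
$\varphi_{r'}$ for $r'\supseteq r$. So finitely many conditions can be treated
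in turn, and \ref{select} applies. Let $\{\varphi_{r_j}\}$ be the selected
sets, and let $B$ be the meager set of reals extending only finitely many
$r_j$. If $x\in V\setminus B$, then every condition has an extension forcing
$\varphi_{r_j}$ for some $r_j\subseteq x$. Hence $\Vdash x\notin\dot A$.

(2) Let $\mathcal A_j$ consist of the sets
$$\{\text{``$\dot x\in V$ or $\chi(\dot x\rest l)=i$''}:i\leq j\},
\qquad l\in\omega,\ \chi:2^l\to j+1.$$
Consider finitely many conditions. Those which do not force $\dot x\notin V$
allow all these sets. For large $l$ we can assign to the remaining ones
pairwise disjoint sets of $j+1$ possible values of $\dot x\rest l$. Take
$\chi$ one-to-one on each of these sets. Thus \ref{select} applies, and we let
$g(j)$ be the number $l$ of the set selected from $\mathcal A_j$.\QED

For $h\in\omega^\omega$, an \emph{$h$-trap} is a sequence
$\langle T_j:j\in b\rangle$ with $b\subseteq\omega$ infinite,
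$T_j\subseteq2^{h(j)}$ and $|T_j|\leq j$. It \emph{catches} $x$ if
$x\rest h(j)\in T_j$ for almost all $j\in b$. If $X$ is a $\gamma$-set, then
for every $h$ a single $h$-trap catches all points of $X$. To see this, select
from the $\omega$-covers
$$\J_n=\Bigl\{\bigcup_{t\in T}[t]:
\exists j\geq n\ \bigl(T\subseteq2^{h(j)},\ |T|\leq j\bigr)\Bigr\},$$
and pass to a subsequence on which the numbers $j$ increase. A real is
\emph{trapped over} $V$ if for every $h\in V$ it is caught by an $h$-trap
from $V$.

\begin{lemma}\label{iterate}
Let $\bP_\lambda$ be a finite support iteration in which each iterand is
forced to be $\bL(X,f)$ for some $\gamma$-set $X$ and some $f$. Then
$\bP_\lambda$ is good, and it adds no new real which is trapped over $V$.
\end{lemma}
\Proof
Write $V_\eta$ for the extension by $\bP_\eta$. Both assertions are proved by
induction on $\lambda$. Stages of uncountable cofinality add no reals, so they
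need no argument.

Goodness passes through successor stages by \ref{onestep}(1). Suppose that
$\lambda=\sup_n\lambda_n$ with $\lambda_n<\lambda$, and that $\dot A$ names a
closed nowhere dense set. In $V_{\lambda_n}$ let $A_n$ be the set of reals
which the quotient forcing forces into $\dot A$. This set is closed and
nowhere dense. By induction there is a meager $B\in V$ which is forced to
contain $A_n\cap V$ for all $n$. Suppose that $x\in V$ and
$p\Vdash x\in\dot A$. Then $p\in\bP_{\lambda_n}$ for some $n$, and $p$ forces
$x\in A_n$. So $x\in B$.

Goodness has the following consequence.
\begin{itemize}
\item[$(*)$] For every name $\dot g$ for an element of $\omega^\omega$ there
is $h\in V$ such that, for all infinite $b\in V$,
$\Vdash\exists^\infty j\in b\ \dot g(j)\leq h(j)$.
\end{itemize}
We may assume that $\dot g$ is increasing and $\dot g(i)>i$. Let $\dot A$ name
the meager set of all $x$ such that $\supp(x)$ meets $[i,\dot g(i))$ for
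almost all $i$. Take $\Pi,r\in V$ with
$\Vdash\dot A\cap V\subseteq M(\Pi,r)$. Let $J_j$ be the first interval of
$\Pi$ with $\min J_j\geq j$, and put $h(j)=\max J_j+1$. Given $b$, thin it out
so that the intervals $J_j$, $j\in b$, are distinct and nonadjacent. Let $x$
copy $r$ on the blocks indexed by these intervals, and be nonzero on all other
blocks. Then $x\notin M(\Pi,r)$, so $\Vdash x\notin\dot A$. Hence, in the
extension, infinitely many intervals $[i,g(i))$ are contained in some $J_j$
with $j\in b$. For such $i$ and $j$ we have $g(j)\leq g(i)\leq h(j)$. This
proves $(*)$.

Now suppose that $p_0$ forces that $\dot x\notin V$ and that $\dot x$ is
trapped over $V$. By induction, $p_0$ forces $\dot x\notin V_\eta$ for all
$\eta<\lambda$. We define a name $\dot g$ as follows.

If $\lambda=\eta+1$, let $g$ be given by \ref{onestep}(2) in $V_\eta$. If
$\lambda=\sup_n\lambda_n$ with $\lambda_n<\lambda$, we may assume that
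$p_0\in\bP_{\lambda_n}$ for all $n$. In $V_{\lambda_n}$, provided that $p_0$
is in the generic filter, choose $g_n$ so that $\dot x\rest g_n(j)$ has more
than $j$ possible values in the quotient forcing, for every $j$. Let $\dot g$
name a function eventually dominating all $g_n$.

Take $h$ from $(*)$. There are $p\leq p_0$ and an $h$-trap
$\langle T_j:j\in b\rangle\in V$ such that
$p\Vdash\forall j\in b\ \dot x\rest h(j)\in T_j$. In the successor case pass
to $V_\eta$ with $p\rest\eta$ in the generic filter. In the limit case choose
$n$ with $p\in\bP_{\lambda_n}$, and pass to $V_{\lambda_n}$ with $p$ in the
generic filter. By $(*)$, infinitely many $j\in b$ satisfy $g(j)\leq h(j)$,
respectively $g_n(j)\leq h(j)$. So for some $j\in b$ the name
$\dot x\rest h(j)$ has more than $j$ possible values below the remaining part
of $p$. All of them belong to $T_j$, a contradiction.\QED

Assume GCH in $V$. We build an iteration of length $\omega_2$ as in
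\ref{iterate}. All iterands will have size at most $\aleph_1$, so CH will hold
in $V_\alpha$ for $\alpha<\omega_2$. Split the ordinals of cofinality
$\omega_1$ below $\omega_2$ into $\aleph_2$ stationary sets. By the usual
bookkeeping, assign one of them to each pair of names for a set $X$ of at most
$\aleph_1$ reals and an increasing function $f$. At a stage $\alpha$ assigned
to this pair, force with $\bL(X,f)$ if the names are $\bP_\alpha$-names and
$X$ is a $\gamma$-set in $V_\alpha$. In all other cases force with
$\bL(\emptyset,\mathrm{id})$.

By goodness $V\cap2^\omega$ is not meager in $V_{\omega_2}$, so
$\non(\M)=\aleph_1$ there. Let $X$ be a $\gamma$-set in $V_{\omega_2}$. By a
closing-off argument there is $\alpha<\omega_2$ of cofinality $\omega_1$ such
that, for each $h\in V_\alpha$, some $h$-trap from $V_\alpha$ catches all
points of $X$. Applying \ref{iterate} in $V_\alpha$ to the rest of the
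iteration, we get $X\subseteq V_\alpha$. Thus $|X|\leq\aleph_1$, and $X$
belongs to an intermediate model.

Closing off again, we find a club of $\alpha$ such that, if
$\operatorname{cf}(\alpha)=\omega_1$, then $X\in V_\alpha$ and every clopen
$\omega$-cover of $X$ in $V_\alpha$ has a sequence as in the definition of a
$\gamma$-set in $V_\alpha$. By ccc this club contains a club from $V$.
Therefore $\bL(X,f)$ occurs in the iteration for every increasing
$f\in V_{\omega_2}$.

Finally let $H$ be null. There are clopen sets $C_i$ of measure at most
$2^{-i}$ such that each point of $H$ is in infinitely many $C_i$. Take an
increasing $f$ such that $C_i$ depends only on the first $f(i)$ coordinates,
and take $S$ as in \eqref{slalom}. Each point of $X+H$ is in infinitely many
of the sets $C_i+\bigcup_{t\in S(i)}[t]$, which have measure at most
$i2^{-i}$. So $X+H$ is null.\QED

In this model $\p=\mathfrak b=\aleph_1$, so there are $\gamma$-sets of size
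$\aleph_1$ by \cite{OT}. There are also sets of size $\aleph_1$ which are not
strongly meager, because a nonmeager set meets every translate of a comeager
null set. Thus the two properties can occur separately at the same
cardinality without occurring together. The model also shows that the
assumption $\p=\non(\N)$ cannot be dropped from the theorem of \cite{SW}
quoted in the introduction.

\begin{corollary}
Let $\mathfrak x$ be one of the ten cardinals of Cicho\'n's diagram. If ZFC is
consistent, then $\mathrm{ZFC}+(\p=\mathfrak x)$ proves that some $\gamma$-set
is not strongly meager if and only if $\mathfrak x$ is $\cof(\M)$ or
$\cof(\N)$.
\end{corollary}
\Proof
These two cardinals are covered by \ref{thm1}, and those which are at most
$\non(\M)$ are excluded by \ref{thm2}. There remain $\cov(\M)$, $\mathfrak d$
and $\non(\N)$. Add $\aleph_2$ random reals to a model $V$ of CH. Then these
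three cardinals equal $\aleph_1$, while $\cov(\N)=\aleph_2$. So all sets of
size at most $\aleph_1$ are strongly meager.

We recall why a $\gamma$-set $X$ in this model has size at most $\aleph_1$.
For each $h\in V$ fix an $h$-trap catching all points of $X$. These traps lie
in an intermediate model $W$ of CH over which the final model is a measure
algebra extension. Below a condition forcing $\dot x\notin W$, the
distribution of $\dot x$ is a nonatomic measure. Since $V\cap\omega^\omega$ is
dominating, there is $h\in V$ such that all cylinders of length $h(j)$ have
measure at most $2^{-j}$. By the Borel--Cantelli lemma the condition forces
that no $h$-trap from $W$ catches $\dot x$. Hence $X\subseteq W$.\QED

We turn to hereditary $\gamma$-sets. The next proof descends from
Todorcevic's construction with perfect sets in \cite{GM}, as adapted in
\cite{BR}. Uncountable sets with the covering properties below were obtained
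from CH by Brendle \cite{Br} (see also \cite{Mi}). What we add is that such a
set can fail to be strongly meager.

\begin{theorem}\label{thm3}
Under CH there is a set $X$ with $X+G=2^\omega$ such that every subset of $X$
is a Borel-cover $\gamma$-set.
\end{theorem}
\Proof
Call a nonempty compact set $P$ \emph{rich} if, whenever $[s]$ meets $P$,
there are $m$ and $t\in2^{k_m}$ extending $s$ such that $[u]$ meets $P$ for
every $u\in2^{k_{m+1}}$ extending $t$. A \emph{portion} of $P$ is a nonempty
relatively clopen subset. Portions of rich sets are rich. A \emph{stock} is a
nonempty countable family of rich sets closed under taking portions. For
stocks write $\mathcal Q\leq\cP$ if $\bigcup\mathcal Q\subseteq\bigcup\cP$ and
each member of $\cP$ contains a member of $\mathcal Q$. This relation is
transitive.

\begin{lemma}\label{fusion}
Let $\cP$ be a stock. For $n\in\omega$ let $\cD_n$ be a set of finite
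sequences from $\cP$ such that every finite sequence from $\cP$ can be shrunk,
term by term, to a member of $\cD_n$. Then there are a stock
$\mathcal Q\leq\cP$ and $\mathbf K_n\in\cD_n$ such that each member of
$\mathcal Q$ is covered by the terms of $\mathbf K_n$ for almost all $n$.
\end{lemma}
\Proof
Let $\cP=\{P_i:i\in\omega\}$. The terms of $\mathbf K_n$ will carry labels
$i\leq n$. To obtain $\mathbf K_n$, append $P_n$ with label $n$ to
$\mathbf K_{n-1}$, starting from the empty sequence. For each term $K$ choose
$m\geq n$ and $t\in2^{k_m}$ as in the definition of richness. Replace $K$ by
the sets $K\cap[u]$, where $t\subseteq u\in2^{k_{m+1}}$. Then shrink the
resulting sequence into $\cD_n$. Labels are inherited throughout.

Let $Q_i\subseteq P_i$ be the intersection, over $n\geq i$, of the unions of
the terms of $\mathbf K_n$ with label $i$. By compactness every term with
label $i$ meets $Q_i$. Suppose that $[s]$ meets $Q_i$. For large $n$ some term
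$K$ of $\mathbf K_n$ with label $i$ lies in $[s]$, and the sequence $t$ chosen
for $K$ at the next step witnesses richness of $Q_i$ at $s$. Let $\mathcal Q$
consist of all portions of the sets $Q_i$.\QED

Let $y_\alpha$ and $\J_\alpha$, $\alpha<\omega_1$, list all reals and all
countable families of Borel sets. We construct a $\leq$-decreasing sequence of
stocks $\cP_\alpha$ and points $x_\alpha\in\bigcup\cP_\alpha$. Stage $\alpha$
has three steps.

First we find a stock $\cP'$ with $\cP'\leq\cP_\beta$ for all $\beta<\alpha$.
For $\alpha=0$ take the nonempty clopen sets, and for successor $\alpha$ take
$\cP_{\alpha-1}$. If $\alpha$ is the limit of an increasing sequence
$\beta_n$, apply \ref{fusion} to $\bigcup_{\beta<\alpha}\cP_\beta$, with
$\cD_n$ the set of sequences from
$\bigcup_{\beta_n\leq\beta<\alpha}\cP_\beta$.

Second, let $P\in\cP'$. By richness, $P\cap(y_\alpha+G)$ is a dense $G_\delta$
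in $P$. By the Baire property it contains a dense $G_\delta$ subset $W$ of $P$
on which all members of $\J_\alpha$ are relatively open. Write $W$ as a
decreasing intersection of relatively open dense sets $O_n\subseteq P$. Apply
\ref{fusion} to the portions of $P$, with $\cD_n$ the set of sequences of
portions contained in $O_n$. This gives a rich set $P^*\subseteq W$. Let
$\cP''\leq\cP'$ consist of the portions of all the sets $P^*$.

Third, write $\{x_\beta:\beta<\alpha\}$ as an increasing union of finite sets
$E_n$. Let $\cD_n$ consist of the sequences $\langle K_i:i<m\rangle$ from
$\cP''$ such that, for all $a\subseteq m$ and $E\subseteq E_n$,
\begin{itemize}
\item[$(**)$] if some member of $\J_\alpha$ contains $E$ and meets $K_i$ for
all $i\in a$, then some member of $\J_\alpha$ contains
$E\cup\bigcup_{i\in a}K_i$.
\end{itemize}
Members of $\J_\alpha$ are relatively open in each $K_i$, so $(**)$ can be
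arranged for one pair $(a,E)$ by passing to portions. Once the hypothesis of
$(**)$ is false or its conclusion is true, this persists under further
shrinking. So we can treat the finitely many pairs in turn, and \ref{fusion}
applies. It gives $\cP_\alpha\leq\cP''$ and sequences
$\mathbf K_n\in\cD_n$. Pick any $x_\alpha\in\bigcup\cP_\alpha$.

Let $X=\{x_\alpha:\alpha<\omega_1\}$. The second step gives
$y_\alpha\in x_\alpha+G$, so $X+G=2^\omega$. Let $Y\subseteq X$, and suppose
that $\J_\alpha$ is an $\omega$-cover of $Y$. Apply $(**)$ at stage $\alpha$
to $E=E_n\cap Y$ and to those terms of $\mathbf K_n$ which meet $Y$. Its
hypothesis holds, so some $U_n\in\J_\alpha$ contains $E_n\cap Y$ and all these
terms. If $x_\beta\in Y$ and $\beta<\alpha$, then $x_\beta\in E_n$ for almost
all $n$. If $x_\beta\in Y$ and $\beta\geq\alpha$, then
$x_\beta\in\bigcup\cP_\alpha$, so $x_\beta$ lies in a term of $\mathbf K_n$
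for almost all $n$. In both cases $x_\beta$ is in almost all $U_n$.\QED

Todorcevic's Open Coloring Axiom (OCA) says that an open graph on a separable
metrizable space either has an uncountable complete subgraph, or has its
vertex set covered by countably many sets spanning no edges. The theory
$\mathrm{OCA}+\mathrm{MA}+\mathfrak c=\aleph_2$ is consistent relative to ZFC
\cite{To}. The next theorem was suggested by Veli\v ckovi\'c's result that,
under OCA, no ccc forcing which adds a real has the Sacks property \cite{Ve}.
The use of an auxiliary factor $2^\omega$ in the proof is due to Moore
\cite{Mo}.

\begin{theorem}\label{thm4}
Assume OCA. If $X\setminus D$ is a $\gamma$-set for every countable $D$, then
$|X|\leq\aleph_1$.
\end{theorem}
\Proof
Suppose that $|X|>\aleph_1$. Let $\mathcal K$ be the set of increasing
sequences $K=\langle K_n:n\in\omega\rangle$ of compact, possibly empty,
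subsets of $2^\omega$ such that $X\setminus\bigcup_nK_n$ is countable. Give it
the product of the Vietoris topologies. Call a family of sets \emph{linked} if
any two of its members, equal or not, intersect.

\begin{lemma}\label{linked}
There are linked families $\cL_m$ of compact sets and numbers $n_m$,
$m\in\omega$, such that each $K\in\mathcal K$ satisfies $K_{n_m}\in\cL_m$ for
some $m$.
\end{lemma}
\Proof
For distinct $z,w\in2^\omega$ let $\Delta(z,w)$ be the first place where they
differ. Join $(K,z)$ and $(L,w)$ in $\mathcal K\times2^\omega$ if
$$z\neq w\quad\text{and}\quad
K_{\Delta(z,w)}\cap L_{\Delta(z,w)}=\emptyset.$$
This graph is open. Suppose that $\{(K^\alpha,z_\alpha):\alpha<\omega_1\}$ is
a complete subgraph. As $|X|>\aleph_1$, some $x\in X$ belongs to
$\bigcup_nK^\alpha_n$ for every $\alpha$. There are $n$ and $\alpha\neq\beta$
with $x\in K^\alpha_n\cap K^\beta_n$ and $z_\alpha\rest n=z_\beta\rest n$.
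Since the sequences are increasing, these two vertices are not joined, a
contradiction.

So $\mathcal K\times2^\omega=\bigcup_iZ_i$, where no $Z_i$ spans an edge. As
the graph is open, we may take the $Z_i$ closed. By the Baire category
theorem, for every $K$ there are $i$ and $t\in2^{<\omega}$ with
$\{K\}\times[t]\subseteq Z_i$. Each of the countably many families
$$\{K_{|t|}:K\in\mathcal K,\ \{K\}\times[t]\subseteq Z_i\}$$
is linked, because there are $z,w\in[t]$ with $\Delta(z,w)=|t|$.\QED

\begin{lemma}\label{dichotomy}
Let $\cL$ be a linked family of compact sets. There are a finite set
$F\subseteq2^\omega$ and $l\in\omega^\omega$ such that no member of $\cL$ is
both disjoint from $F$ and, for some $j$, covered by $j$ cylinders of length
$l(j)$.
\end{lemma}
\Proof
If for every $j$ there is $l(j)$ such that no member of $\cL$ is covered by
$j$ cylinders of length $l(j)$, take $F=\emptyset$. Otherwise there is $j$
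such that for every $n$ some member of $\cL$ lies in a set
$\bigcup_{i<j}[x^n_i\rest n]$. Along a subsequence, each $x^n_i$ converges to
some $x_i$. Every member of $\cL$ meets all these unions and is closed, so it
meets $F=\{x_i:i<j\}$. Now any $l$ works.\QED

Take $\cL_m,n_m$ from \ref{linked}, and take $F_m,l_m$ for $\cL_m$ from
\ref{dichotomy}. Put $D=\bigcup_mF_m$. Let $\J_i$ consist of the sets $U$
which are disjoint from $\bigcup_{m\leq i}F_m$ and which, for some $j$, are
unions of at most $j$ cylinders of length at least $\max_{m\leq i}l_m(j)$.
Each $\J_i$ is a clopen $\omega$-cover of $X\setminus D$. Choose $U_i\in\J_i$
so that each point of $X\setminus D$ is in almost all $U_i$, and let
$K_n=\bigcap_{i\geq n}U_i$.

Then $K\in\mathcal K$, so $K_{n_m}\in\cL_m$ for some $m$. For $i\geq m,n_m$ we
have $K_{n_m}\subseteq U_i$. Hence $K_{n_m}$ is disjoint from $F_m$ and, for
some $j$, is covered by $j$ cylinders of length $l_m(j)$. This contradicts the
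choice of $F_m$ and $l_m$.\QED

\begin{corollary}
Under OCA, all hereditary $\gamma$-sets and all Borel-cover $\gamma$-sets have
size at most $\aleph_1$. Consequently, it is consistent with Martin's Axiom
that all such sets are null-additive and have size less than $\mathfrak c$.
\end{corollary}
\Proof
Hereditary $\gamma$-sets satisfy the hypothesis of \ref{thm4}. So does a
Borel-cover $\gamma$-set $X$: if $D$ is countable and $\J$ is a clopen
$\omega$-cover of $X\setminus D$, then $\{U\cup D:U\in\J\}$ is a countable
Borel $\omega$-cover of $X$. Under $\mathrm{MA}+\mathfrak c=\aleph_2$ we have
$\add(\N)=\aleph_2$, so sets of size at most $\aleph_1$ are
null-additive.\QED

As in \cite{BR}, the two constructions transfer to the real line. Let
$\pi(x)=\sum_ix(i)2^{-i-1}$, and let $H$ be the set of $t\in\reals$ which, for
infinitely many $n$, are within $2^{-k_{n+1}}$ of an integer multiple of
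$2^{-k_n}$. Then $H$ is null and invariant under integer translations, and
$\pi(y)-\pi(x)\in H$ whenever $y\in x+G$. So $\pi[X]+H=\reals$ for the sets
$X$ of \ref{thm1} and \ref{thm3}. Since $\pi$ is continuous, $\pi[X]$ has the
same covering properties as those stated for $X$.

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.
\bibitem{BR} T. Bartoszy\'nski and I. Rec\l aw, \emph{Not every $\gamma$-set
is strongly meager}, Contemp. Math. 192 (1996), 25--29; arXiv:math/9905116.
\bibitem{Br} J. Brendle, \emph{Generic constructions of small sets of reals},
Topology Appl. 71 (1996), 125--147.
\bibitem{Ca} T. J. Carlson, \emph{Strong measure zero and strongly meager
sets}, Proc. Amer. Math. Soc. 118 (1993), 577--586.
\bibitem{CMP} K. Ciesielski, A. Mill\'an and J. Pawlikowski, \emph{Uncountable
$\gamma$-sets under axiom $\mathrm{CPA}^{\mathrm{game}}_{\mathrm{cube}}$},
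Fund. Math. 176 (2003), 143--155.
\bibitem{CP} K. Ciesielski and J. Pawlikowski, \emph{The Covering Property
Axiom, CPA}, Cambridge University Press, 2004.
\bibitem{GM} F. Galvin and A. W. Miller, \emph{$\gamma$-sets and other
singular sets of real numbers}, Topology Appl. 17 (1984), 145--155.
\bibitem{GN} J. Gerlits and Zs. Nagy, \emph{Some properties of $C(X)$, I},
Topology Appl. 14 (1982), 151--161.
\bibitem{JS} H. Judah and S. Shelah, \emph{The Kunen--Miller chart},
J. Symbolic Logic 55 (1990), 909--927.
\bibitem{Mi} A. W. Miller, \emph{A nonhereditary Borel-cover $\gamma$-set},
Real Anal. Exchange 29 (2003/04), 601--606; arXiv:math/0304414.
\bibitem{MTZ} A. W. Miller, B. Tsaban and L. Zdomskyy, \emph{Selective
covering properties of product spaces, II: $\gamma$ spaces}, Trans. Amer.
Math. Soc. 368 (2016), 2865--2889.
\bibitem{Mo} J. T. Moore, \emph{Some remarks on the Open Coloring Axiom},
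Ann. Pure Appl. Logic 172 (2021), 102912.
\bibitem{OT} T. Orenshtein and B. Tsaban, \emph{Linear $\sigma$-additivity and
some applications}, Trans. Amer. Math. Soc. 363 (2011), 3621--3637.
\bibitem{SW} P. Szewczak and T. Weiss, \emph{Null sets and combinatorial
covering properties}, J. Symbolic Logic 87 (2022); arXiv:2006.10796.
\bibitem{SWl} P. Szewczak and M. W\l udecka, \emph{Unbounded towers and
products}, Ann. Pure Appl. Logic 172 (2021), 102900.
\bibitem{To} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp.
Math. 84, Amer. Math. Soc., 1989.
\bibitem{Ts} B. Tsaban, \emph{Selection principles and special sets of reals},
in: Open Problems in Topology II, Elsevier, 2007; arXiv:math/0609601.
\bibitem{Ve} B. Veli\v ckovi\'c, \emph{CCC forcing and splitting reals},
Israel J. Math. 147 (2005), 209--220.
\end{thebibliography}

\end{document}
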